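\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\si}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Goldman form in quasi-unitary coordinates}
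\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA\to\cN$ be the affine bundle of flat connections over the moduli space of stable degree $0$ bundles on a compact Riemann surface. Takhtajan proved that the Goldman form, carried to $\cA$ by the monodromy map, is $-2\sqrt{-1}$ times the Liouville form, carried from $T^{*}\cN$ by the quasi-unitary sections. We give a short proof. In a suitable gauge the canonical coordinates are linear functions of the connection form, and what remains is Stokes theorem for one triangle. The independence of the choice of sections and the quasi-unitary reciprocity, which precede the theorem in the original treatment, become its consequences.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Projective connections on Riemann surfaces and flat connections in stable vector bundles both form affine bundles modeled on the cotangent bundle of a moduli space. In each case the total space receives a symplectic form from two sources: the monodromy map brings the Goldman form $\omega_{G}$ from a character variety, and a holomorphic section brings the Liouville form $\omega_{L}$ from the cotangent bundle. For projective connections and Bers sections the two forms are proportional \cite{Kawai,Loustau,Tak19}, and the choice of the section is immaterial by the quasi-Fuchsian reciprocity \cite{McM,TT}.

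The counterpart for vector bundles is due to Takhtajan \cite{Tak} (see also the survey \cite{Survey}). Let $\cN$ be the moduli space of stable bundles of rank $n$ and degree $0$, let $\cA\to\cN$ be the bundle of flat connections, and let $\cQ$ be the monodromy map. He introduced local holomorphic sections $\cS_{\si}$ of $\cA$, called quasi-unitary, which give local identifications $\imath_{\si}$ of $\cA$ with $T^{*}\cN$. His main result \cite[Theorem 6.1]{Tak} is that the forms $\imath_{\si}^{*}\omega_{L}$, which combine into a global form on $\cA$, satisfy
\begin{equation}\label{main-formula}
\cQ^{*}\omega_{G}=-2\sqrt{-1}\,\imath_{\si}^{*}\omega_{L}.
\end{equation}

The proof in \cite{Tak} has two stages. First, the forms $\imath_{\si}^{*}\omega_{L}$ are shown to agree on overlaps. This rests on the quasi-unitary reciprocity, whose proof uses an Ahlfors-type variational formula for the unitary uniformization, an analogue of the Cayley identity and the Hodge decomposition. Second, \eqref{main-formula} is verified at the center of a quasi-unitary section, by a calculation on the $4g$-gon with Fox derivatives and two dual systems of generators of the fundamental group.

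Related theorems, stated in terms of Tyurin parameters, were obtained by Krichever \cite{Krichever} and by Bertola, Norton and Ruzza \cite{BNR}. Closer to our argument is the gauge theory picture of Atiyah and Bott \cite{AB} and Hitchin \cite{Hitchin}, where $(1,0)$-forms serve as momenta for the space of all $\delb$-operators. Biswas and Hurtubise \cite[proof of Theorem 3.1]{BH} used this picture, followed by the quotient by the gauge group, to show that the symplectic form on $\cA$ is compatible with translations by $1$-forms on $\cN$.

The aim of this note is to prove \eqref{main-formula} directly from the definitions. The point is that the quasi-unitary connections are gauge equivalent to connections $d+\mu$ in one fixed smooth bundle, with $\mu$ in a finite-dimensional \emph{vector space} of $(0,1)$-forms. This gauge transformation already occurs in \cite[\S\,6.1]{Tak}, where it is used to first order at the center. Used over the whole chart, it makes the canonical coordinates linear in the connection form and gives \eqref{main-formula} at all points at once. The first stage is then unnecessary, because the left-hand side of \eqref{main-formula} does not involve $\si$, and no infinite-dimensional quotient is needed either. We also replace the calculation on the $4g$-gon by one on a single triangle. The identity it proves is the classical de Rham expression for the Goldman form \cite{Goldman}, which goes back to the bilinear relations in \cite{Gunning}, and integration over geodesic simplices is a standard tool in group cohomology (see, e.g., \cite{Dupont}). No result of \cite{Tak} is used, nor is the closedness of $\omega_{G}$.

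The paper is organized as follows. In \S\,\ref{bundles} we recall the definitions of $\cN$, of the monodromy map and of the quasi-unitary sections. In \S\,\ref{char} we recall the Goldman form, and in \S\,\ref{bilinear} we prove the bilinear relation, Proposition \ref{prop}. In \S\,\ref{pullback} we prove the main result, Theorem \ref{main}. Finally, in \S\,\ref{reciprocity} we deduce from it the quasi-unitary reciprocity.

\section{Stable bundles and flat connections}\label{bundles}

\subsection{The moduli space}\label{moduli}
Let $X=\Ga\backslash\HH$ be a compact Riemann surface of genus $g>1$, where $\HH$ is the hyperbolic plane and $\Ga\simeq\pi_{1}(X)$, and fix $z_{0}\in\HH$. A representation $\si:\Ga\to\mathrm{GL}(n,\CC)$ defines the bundle $E_{\si}=\Ga\backslash(\HH\times\CC^{n})$, with the flat connection $d$ and the holomorphic structure $\delb$. A form on $X$ with values in $\End E_{\si}$ is a matrix-valued form $\phi$ on $\HH$ such that $\g^{*}\phi=\si(\g)\phi\,\si(\g)^{-1}$ for all $\g\in\Ga$.

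We use the following foundational facts about the set $\cN$ of isomorphism classes $\{E\}$ of stable bundles of rank $n$ and degree $0$ (see \cite{NS1,NS2} and \cite[Ch.~VII]{Kobayashi}).
\begin{itemize}
\item[(i)] $\cN$ is a complex manifold of dimension $m=n^{2}(g-1)+1$. Stability is an open condition, and a holomorphic family of stable bundles defines a holomorphic map to $\cN$. Every point of $\cN$ is $\{E_{\rho}\}$ for a unitary representation $\rho$.
\item[(ii)] $T_{E}\cN$ is the Dolbeault group $H^{0,1}(X,\End E)$. The velocity of a path of holomorphic structures $\delb+\mu(t)$ in a fixed smooth bundle is the class of $d\mu/dt$.
\item[(iii)] By Serre duality, $T^{*}_{E}\cN$ is the space $\cH^{1,0}(X,\End E)$ of holomorphic $\End E$-valued $1$-forms. In a holomorphic family of stable bundles these spaces have constant dimension, so locally they have bases depending holomorphically on the parameters \cite[Ch.~10, \S\,5]{GR}. Such bases are the holomorphic frames of $T^{*}\cN$.
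\end{itemize}
We normalize the pairing in (iii) by
\begin{equation}\label{pairing}
(\theta,\mu)=\frac{\sqrt{-1}}{2}\int_{X}\tr(\theta\wedge\mu).
\end{equation}
If $q^{k}$ are local coordinates on $\cN$, a covector $\theta$ has coordinates $p_{k}=(\theta,\del/\del q^{k})$, and the Liouville form on $T^{*}\cN$ is
\begin{equation}\label{liouville}
\omega_{L}(v_{1},v_{2})=\sum_{k=1}^{m}\left(\delta_{1}p_{k}\,\delta_{2}q^{k}-\delta_{2}p_{k}\,\delta_{1}q^{k}\right).
\end{equation}
Here and below $\delta_{i}$ is the derivative along a tangent vector $v_{i}$, and we identify real tangent vectors with their $(1,0)$-parts. The constant in \eqref{pairing} gives $\omega_{L}$ the same normalization as in \cite[formula (5.1)]{Tak}.

\subsection{The monodromy map}\label{monodromy}
Let $\cA$ be the space of isomorphism classes of pairs $(E,\nabla)$, where $\{E\}\in\cN$ and $\nabla$ is a flat connection whose $(0,1)$-part is the holomorphic structure of $E$. Such connections in $E$ form an affine space over $\cH^{1,0}(X,\End E)$, on which the automorphisms of $E$, being scalar, act trivially. In this way $\cA\to\cN$ is a holomorphic affine bundle modeled on $T^{*}\cN$.

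Let $d+A$ be a flat connection in the smooth bundle $E_{\si}$, so that $dA+A\wedge A=0$. Then there is a unique $f:\HH\to\mathrm{GL}(n,\CC)$ with
\begin{equation}\label{f}
df=fA,\qquad f(z_{0})=I,
\end{equation}
and $f$ depends smoothly (or holomorphically) on parameters if $A$ does. The function $f(\g z)\si(\g)$ solves the same differential equation, so
\begin{equation}\label{f-law}
f(\g z)=\si_{A}(\g)f(z)\si(\g)^{-1},\qquad\g\in\Ga,
\end{equation}
for a representation $\si_{A}$. Since $d\circ f=f\circ(d+A)$, the function $f$ is an isomorphism of bundles with connection
\begin{equation}\label{gauge}
(E_{\si},d+A)\simeq(E_{\si_{A}},d),
\end{equation}
that is, $\si_{A}$ is the monodromy of $d+A$.

The monodromy of a point of $\cA$ is irreducible, since an invariant subspace gives a holomorphic subbundle of degree $0$. We thus have the Riemann-Hilbert correspondence $\cQ:\cA\to\cK_{\CC}$, where $\cK_{\CC}$ is the manifold of conjugacy classes of irreducible representations $\Ga\to\mathrm{GL}(n,\CC)$.

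\subsection{Quasi-unitary sections}\label{sections}
We recall the definition from \cite[\S\S\,4.2--4.3]{Tak}. Let $E_{\si}$ be stable, with $\si$ not necessarily unitary, and let $W_{\si}$ be the vector space of closed, i.e.\ antiholomorphic, $\End E_{\si}$-valued $(0,1)$-forms. For $\mu\in W_{\si}$ we have $d\mu=\mu\wedge\mu=0$, so \eqref{f}--\eqref{f-law} with $A=\mu$ define representations $\si_{\mu}$, holomorphic in $\mu$. When $\mu\mapsto\{E_{\si_{\mu}}\}$ maps a neighborhood of $0\in W_{\si}$ biholomorphically onto an open set $U\subset\cN$, we call $U$ a \emph{quasi-unitary chart}. The \emph{quasi-unitary section} over $U$ is the holomorphic section $\cS_{\si}$ that assigns to $\{E_{\si_{\mu}}\}$ the pair $(E_{\si_{\mu}},d)$. It identifies the restriction $\cA_{U}$ with $T^{*}U$ by
\[
\imath_{\si}(E,\nabla)=\nabla-\cS_{\si}(E).
\]
By \eqref{gauge}, the same section is given by
\begin{equation}\label{linear}
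\cS_{\si}(E_{\si_{\mu}})=(E_{\si},d+\mu),
\end{equation}
where the smooth bundle $E_{\si}$ now carries the holomorphic structure $\delb+\mu$.

\begin{lemma}\label{cover}
If $\rho$ is unitary and $E=E_{\rho}$ is stable, then passing to the Dolbeault class is an isomorphism $W_{\rho}\to T_{E}\cN$. Consequently, quasi-unitary charts cover $\cN$.
\end{lemma}
\begin{proof}
Hermitian conjugation $\mu\mapsto\mu^{*}$ is an antilinear bijection of $W_{\rho}$ onto $T^{*}_{E}\cN$, so $\dim W_{\rho}=m$. Since $(\mu^{*},\mu)>0$ for $\mu\neq0$, the map $W_{\rho}\to T_{E}\cN$ is injective, hence bijective. By (ii) and \eqref{gauge} it is the differential of $\mu\mapsto\{E_{\rho_{\mu}}\}$ at $0$. Now apply the inverse function theorem and (i).
\end{proof}

\begin{remark}
In \cite[\S\,4.2]{Tak} it is asserted that every $\si$ with stable $E_{\si}$ gives a chart. We do not need this assertion. Theorem \ref{main} is proved for every $\si$ for which the section $\cS_{\si}$ is defined, and by Lemma \ref{cover} the sets $\cA_{U}$ with unitary $\si$ already cover $\cA$.
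\end{remark}

\section{Goldman symplectic form}

\subsection{Character variety}\label{char}
Let $[\tau]\in\cK_{\CC}$, and put $\g\cdot u=\tau(\g)u\,\tau(\g)^{-1}$ for a matrix $u$. The tangent space to $\cK_{\CC}$ at $[\tau]$ is the group $H^{1}(\Ga,\End\CC^{n})$ for this action, and a variation $\delta\tau$ corresponds to the cocycle $\chi(\g)=\delta\tau(\g)\,\tau(\g)^{-1}$. The Goldman form \cite{Goldman} is the cup product, taken with the trace form and evaluated on the fundamental class:
\begin{equation}\label{goldman}
\omega_{G}(\chi_{1},\chi_{2})=\sum_{j}n_{j}\tr\bigl(\chi_{1}(\alpha_{j})\;\alpha_{j}\cdot\chi_{2}(\beta_{j})\bigr).
\end{equation}
Here $c=\sum_{j}n_{j}(\alpha_{j},\beta_{j})$, with $n_{j}\in\ZZ$ and $\alpha_{j},\beta_{j}\in\Ga$, is any $2$-cycle of $\Ga$ that corresponds to $[X]$ under the canonical isomorphism $H_{2}(\Ga,\ZZ)\simeq H_{2}(X,\ZZ)$.

We need no formula for $c$, only the meaning of these two conditions. That $c$ is a cycle means that
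\begin{equation}\label{cycle}
\sum_{j}n_{j}\bigl(b(\alpha_{j})+b(\beta_{j})-b(\alpha_{j}\beta_{j})\bigr)=0\quad\text{for every function }b:\Ga\to\CC.
\end{equation}
The canonical isomorphism takes $(\alpha,\beta)$ to the image in $X$ of the geodesic triangle $\Delta(\alpha,\beta)$ with the ordered vertices $z_{0},\alpha z_{0},\alpha\beta z_{0}$.\footnote{Realize $\HH$ as a hyperboloid in $\RR^{2,1}$, and project onto it from the origin the affine simplex with given vertices. The result is a smooth singular simplex, even if it is degenerate, and the construction commutes with $\Ga$ and with taking faces. It is therefore an augmentation-preserving chain map from the standard resolution of $\Ga$ to the singular complex of $\HH$, and any such map induces the canonical isomorphism \cite[I.7, II.4]{Brown}. For the cycle used in \cite{Goldman,Tak}, the triangles are the cones from $z_{0}$ over the sides of the $4g$-gon.} Hence
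\begin{equation}\label{fundamental}
\int_{X}\Omega=\sum_{j}n_{j}\int_{\Delta(\alpha_{j},\beta_{j})}\Omega\quad\text{for every $\Ga$-invariant $2$-form $\Omega$ on $\HH$}.
\end{equation}

\subsection{The bilinear relation}\label{bilinear}
The following formula is classical \cite{Goldman}. Since it accounts for the longest calculation in the original proof of \eqref{main-formula}, we prove it in full.

\begin{proposition}\label{prop}
Let $d+A$ be a smooth family of flat connections in a fixed smooth bundle $E_{\si}$, with irreducible monodromy $\tau=\si_{A}$. For tangent vectors $v_{1},v_{2}$ at a point of the parameter space, put $\chi_{i}=(\delta_{i}\tau)\tau^{-1}$. Then
\[
\omega_{G}(\chi_{1},\chi_{2})=\int_{X}\tr(\delta_{1}A\wedge\delta_{2}A).
\]
\end{proposition}
\begin{proof}
Put $u_{i}=(\delta_{i}f)f^{-1}$. Differentiating \eqref{f} and \eqref{f-law}, we get
\begin{equation}\label{u}
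du_{i}=f(\delta_{i}A)f^{-1},\qquad u_{i}(z_{0})=0,\qquad u_{i}(\g z)=\g\cdot u_{i}(z)+\chi_{i}(\g).
\end{equation}
Thus $\tr(\delta_{1}A\wedge\delta_{2}A)=d\eta$ on $\HH$, where $\eta=\tr(u_{1}du_{2})$, and
\[
\alpha^{*}\eta=\eta+\tr\bigl(\chi_{1}(\alpha)\;\alpha\cdot du_{2}\bigr),\qquad\alpha\in\Ga.
\]
Let $\ell_{\g}$ be the geodesic segment from $z_{0}$ to $\g z_{0}$, and put $b(\g)=\int_{\ell_{\g}}\eta$. The boundary of $\Delta(\alpha,\beta)$ is $\ell_{\alpha}+\alpha\ell_{\beta}-\ell_{\alpha\beta}$, and $\int_{\ell_{\beta}}du_{2}=\chi_{2}(\beta)$ by \eqref{u}. So Stokes theorem gives
\[
\int_{\Delta(\alpha,\beta)}\tr(\delta_{1}A\wedge\delta_{2}A)=b(\alpha)+b(\beta)-b(\alpha\beta)+\tr\bigl(\chi_{1}(\alpha)\;\alpha\cdot\chi_{2}(\beta)\bigr).
\]
Sum this over the cycle $c$. The left-hand side gives the integral over $X$ by \eqref{fundamental}, the terms with $b$ cancel by \eqref{cycle}, and the last term gives \eqref{goldman}.
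\end{proof}

\section{Goldman and Liouville forms on \texorpdfstring{$\cA$}{A}}

\subsection{Comparison of the pullbacks}\label{pullback}
We can now prove Takhtajan's theorem.

\begin{theorem}\label{main}
For every quasi-unitary section $\cS_{\si}$ over a chart $U$,
\[
\cQ^{*}\omega_{G}=-2\sqrt{-1}\,\imath_{\si}^{*}\omega_{L}\quad\text{at all points of }\cA_{U}.
\]
Consequently, the forms $\imath_{\si}^{*}\omega_{L}$ are the restrictions of one holomorphic symplectic form $\omega$ on $\cA$, independent of the choice of quasi-unitary sections, and $\cQ^{*}\omega_{G}=-2\sqrt{-1}\,\omega$.
\end{theorem}
\begin{proof}
Choose a basis $\mu_{1},\dots,\mu_{m}$ of $W_{\si}$, and define coordinates on $U$ by $\mu=\sum q^{k}\mu_{k}$. By \eqref{linear}, the points of $\cA_{U}$ are the flat connections
\[
d+A,\qquad A=\mu+B,
\]
in the fixed smooth bundle $E_{\si}$, where the $(1,0)$-form $B$ is holomorphic for the structure $\delb+\mu$. The map $\imath_{\si}$ takes $d+A$ to the covector $B$, and by (iii) the form $B$ depends smoothly on the point of $\cA_{U}$.

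By (ii), the vector $\del/\del q^{k}$ is represented by \emph{the same} form $\mu_{k}$ at every point of $U$. Hence $p_{k}=(B,\mu_{k})$ and $\delta_{i}p_{k}=(\delta_{i}B,\mu_{k})$, and \eqref{liouville} becomes
\begin{equation}\label{key}
\imath_{\si}^{*}\omega_{L}(v_{1},v_{2})=(\delta_{1}B,\delta_{2}\mu)-(\delta_{2}B,\delta_{1}\mu)=\frac{\sqrt{-1}}{2}\int_{X}\tr(\delta_{1}A\wedge\delta_{2}A).
\end{equation}
The second equality holds because $\delta_{1}B\wedge\delta_{2}B$ and $\delta_{1}\mu\wedge\delta_{2}\mu$ vanish by type, and $\tr(\delta_{1}\mu\wedge\delta_{2}B)=-\tr(\delta_{2}B\wedge\delta_{1}\mu)$. By Proposition \ref{prop} the integral in \eqref{key} is $\cQ^{*}\omega_{G}(v_{1},v_{2})$, which proves the formula.

The form $\cQ^{*}\omega_{G}$ does not involve $\si$, each $\imath_{\si}^{*}\omega_{L}$ is holomorphic and symplectic, and the sets $\cA_{U}$ cover $\cA$ by Lemma \ref{cover}. This proves the second statement.
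\end{proof}

\subsection{Quasi-unitary reciprocity}\label{reciprocity}
The proof of the theorem is complete. It remains to show that the reciprocity law, which is its input in \cite{Tak}, can be recovered from it.

The Narasimhan-Seshadri theorem \cite{NS1,NS2} identifies $\cN$, as a smooth manifold, with the variety of classes of irreducible unitary representations. The connections with unitary monodromy therefore form a smooth section $\cS_{NS}$ of $\cA$. On $T_{E_{\rho}}\cN\simeq W_{\rho}$ the Narasimhan-Atiyah-Bott metric is $\langle\nu_{1},\nu_{2}\rangle=2(\nu_{2}^{*},\nu_{1})$, and its $(1,1)$-form is $\omega_{NAB}(\nu_{1},\nu_{2})=-\frac{1}{2}\im\langle\nu_{1},\nu_{2}\rangle$. The next statement is \cite[Proposition 2]{Tak}; its second formula is due to Zograf and Takhtajan \cite{ZT}.

\begin{corollary}
The $(1,0)$-form $\vartheta=\cS_{NS}-\cS_{\si}$ on $U$ satisfies
\[
\del\vartheta=0\quad\text{and}\quad\delb\vartheta=-2\sqrt{-1}\,\omega_{NAB}.
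\]
\end{corollary}
\begin{proof}
As a map $U\to T^{*}U$, the form $\vartheta$ is $\imath_{\si}\circ\cS_{NS}$. So by \eqref{liouville} and Theorem \ref{main}, $d\vartheta=\vartheta^{*}\omega_{L}=\cS_{NS}^{*}\omega$ does not depend on $\si$. To evaluate it at $\{E_{\rho}\}$, where $\rho$ is unitary, we may take $\si=\rho$ and write $\cS_{NS}=d+\mu+B$, with $B=0$ at $\mu=0$.

Let $\delta$ be the derivative at $\mu=0$ along $\nu\in W_{\rho}$. There $f=I$, and \eqref{u} gives $du=\nu+\delta B$. Thus $\delta B$ is closed and $(\delta B)^{*}\in W_{\rho}$. The cocycle $\chi$ is cohomologous to a skew-Hermitian one, so $\chi(\g)+\chi(\g)^{*}=\g\cdot w-w$ for a constant matrix $w$. By \eqref{u}, $u+u^{*}+w$ is then a section of $\End E_{\rho}$, and
\[
\nu+(\delta B)^{*}=\delb(u+u^{*}+w)
\]
is an element of $W_{\rho}$ with zero Dolbeault class. By Lemma \ref{cover} it vanishes, so $\delta B=-\nu^{*}$. Now \eqref{key} gives
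\[
d\vartheta(\nu_{1},\nu_{2})=(\nu_{2}^{*},\nu_{1})-(\nu_{1}^{*},\nu_{2})=\sqrt{-1}\,\im\langle\nu_{1},\nu_{2}\rangle=-2\sqrt{-1}\,\omega_{NAB}(\nu_{1},\nu_{2}).
\]
The two formulas are the $(2,0)$ and $(1,1)$ components of this equality.
\end{proof}

\end{document}
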